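\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On the spectrum of weak uniform Diophantine exponents of lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Gl}{\textup{GL}}

\begin{document}

\maketitle

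\begin{abstract}
  We give a short self-contained proof of German's theorem that, in every dimension $d\geq2$, the weak uniform Diophantine exponent of a lattice takes all values in $[0,+\infty]$.
\end{abstract}

\section{Diophantine exponents of lattices}\label{sec:intro}

Fix $d\geq2$ and consider the product of the coordinates of a nonzero point of a full-rank lattice $\La\subset\R^d$. For a rational lattice this product vanishes at some points. For an algebraic lattice (see \cite{borevich_shafarevich}) its absolute value has a positive lower bound. Diophantine exponents measure where a given lattice stands between these two extremes.

We use the notation of \cite{german_spectrum}:
\[
  |\vec x|=\max_{1\leq i\leq d}|x_i|,
  \qquad
  \Pi(\vec x)=|x_1\cdots x_d|^{1/d},
  \qquad
  \psi_\La(t)=\min_{\substack{\vec x\in\La \\ 0<|\vec x|\leq t}}\Pi(\vec x).
\]

\begin{definition}
  The \emph{weak uniform Diophantine exponent} of $\La$ is
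  \[
    \bar\omega(\La)=\sup\Big\{ \gamma\in\R \,\Big|\, \limsup_{t\to+\infty}\big(t^\gamma\psi_\La(t)\big)<+\infty \Big\}.
  \]
  The same formula with $\liminf$ in place of $\limsup$ defines the \emph{regular Diophantine exponent} $\omega(\La)$.
\end{definition}

Since $\psi_\La$ is nonincreasing, both exponents lie in $[0,+\infty]$. After partial results by German \cite{german_exponents}, \cite{german_linear_forms}, Moshchevitin \cite{moshchevitin_spectrum} showed that $\omega(\La)$ takes every value in this range. The corresponding question about the set
\[
  \pmb{\bar\Omega}_d=\Big\{ \bar\omega(A\Z^d) \,\Big|\, A\in\Gl(d,\R) \Big\}
\]
was posed by German in \cite{german_triviality}. He answered it for $d=2$ in \cite{german_uniform}, and for all $d$ in \cite{german_spectrum}.

\begin{theorem}[German]\label{t:spectrum}
  If $d\geq2$, then $\pmb{\bar\Omega}_d=[0,+\infty]$.
\end{theorem}

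The proof in \cite{german_spectrum} builds on \cite{moshchevitin_spectrum}. It starts with a planar lattice defined by two continued fractions, whose hyperbolic minima were determined in \cite{german_uniform}. This lattice is embedded in $\R^d$ in general position and completed by $d-2$ random vectors. A covering argument and the Borel--Cantelli lemma then show that the new points do not change the exponent.

Our purpose is to give a proof that needs no continued fractions, no hyperbolic minima and no measure estimates, and that treats all $d\geq2$ at once. It also realises an arbitrary rate of decay. For $A\in\Gl(d,\R)$ and $n\in\N$, put
\[
  \phi_A(n)=\min_{\substack{\vec z\in\Z^d \\ 0<|\vec z|\leq n}}\Pi(A\vec z).
\]
This is the analogue of $\psi_{A\Z^d}$ in which the size of a point is measured by its integer coordinates. We shall deduce Theorem \ref{t:spectrum} from the following statement.

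\begin{theorem}\label{t:rate}
  Let $d\geq2$, and let $f:\N\to(0,+\infty)$ tend to zero. Then every nonempty open subset of $\Gl(d,\R)$ contains a matrix $A$ such that
  \[
    \limsup_{n\to\infty}\frac{\phi_A(n)}{f(n)}=1.
  \]
\end{theorem}

The method goes back to Khintchine's construction of singular vectors \cite{khintchine}. A general form of that construction is given in \cite{kmww}. As noted in \cite{moshchevitin_weak}, it yields arbitrarily fast decay in the two-dimensional problem. The idea of adding a connectedness argument to Khintchine's construction, so as to prescribe an upper limit exactly, is taken from the work of Agin and Weiss on the Dirichlet spectrum \cite[Theorem 5]{agin_weiss}. Our Lemma \ref{l:main} and its iteration follow their scheme. What we add is the observation that the scheme applies to lattice exponents: one moves a single row of the matrix at a time, and algebraic lattices supply the only lower bound that is needed. No result of the papers cited above is used in the proofs.

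In Section \ref{sec:algebraic} we recall why algebraic lattices are dense. Section \ref{sec:main_lemma} contains the inductive step. In Section \ref{sec:proofs} we iterate it and obtain both theorems.

\section{Density of algebraic lattices}\label{sec:algebraic}

The following fact is classical. We include a proof for completeness.

\begin{lemma}\label{l:dense}
  The matrices $A$ with $\inf_n\phi_A(n)>0$ are dense in $\Gl(d,\R)$.
\end{lemma}

\begin{proof}
  Take an algebraic integer $\theta$ of degree $d$ whose conjugates $\theta_1,\ldots,\theta_d$ are all real. A root of $(x-4)(x-8)\cdots(x-4d)-2$ will do, as this polynomial is Eisenstein at $2$ and has alternating signs at the $d+1$ points $2,6,\ldots,4d+2$.

  Let $V=(\theta_i^{\,j-1})_{i,j=1}^d\in\Gl(d,\R)$ be the Vandermonde matrix. For nonzero $\vec z\in\Z^d$, the product of the coordinates of $V\vec z$ is the norm of the nonzero algebraic integer $z_1+z_2\theta+\ldots+z_d\theta^{d-1}$. Hence $\Pi(V\vec z)\geq1$. If $R\in\Gl(d,\Q)$ and $q\in\N$ is a common denominator of its entries, then
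  \[
    \Pi(VR\vec z)=q^{-1}\Pi\big(V(qR\vec z)\big)\geq q^{-1}
  \]
  for all nonzero $\vec z\in\Z^d$. The matrices $VR$ are dense in $\Gl(d,\R)$, because the matrices $R$ are.
\end{proof}

\section{Main topological lemma}\label{sec:main_lemma}

Three properties of $\phi_A(n)$ are immediate from its definition. It is nonincreasing in $n$. It is continuous in $A$, being a minimum of finitely many continuous functions. It equals zero if and only if some row of $A$ is orthogonal to a vector $\vec z\in\Z^d$ with $0<|\vec z|\leq n$. Note also that, since $d\geq2$, every rational row is orthogonal to some nonzero integer vector.

Fix $f$ as in Theorem \ref{t:rate}. For positive integers $N<M$, define a continuous function on $\Gl(d,\R)$ by
\[
  F_{N,M}(A)=\max_{N\leq n\leq M}\frac{\phi_A(n)}{f(n)}\,.
\]
By a \emph{box} we mean a subset of $\Gl(d,\R)$ which is a product of $d^2$ nonempty bounded open intervals, one for each matrix entry.

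\begin{lemma}\label{l:main}
  Suppose that a box $\cB$ contains a matrix $A$ with $\phi_A(N)=0$. Then there are a matrix $A'\in\cB$ and an integer $M>N$ such that
  \[
    \phi_{A'}(M)=0
    \qquad\text{ and }\qquad
    F_{N,M}(A')=1.
  \]
\end{lemma}

\begin{proof}
  Since $f$ tends to zero, Lemma \ref{l:dense} gives a matrix $C\in\cB$ and an integer $m>N$ such that
  \begin{equation}\label{eq:large}
    \phi_C(m)>f(m).
  \end{equation}
  With $m$ fixed, this is an open condition on $C$. So we may take $C$ to be rational.

  Denote the rows of $A$ by $\vec a_1,\ldots,\vec a_d$ and those of $C$ by $\vec c_1,\ldots,\vec c_d$. As $\phi_A(N)=0$, some row $\vec a_i$ is orthogonal to a vector $\vec z\in\Z^d$ with $0<|\vec z|\leq N$. Choose any $j\neq i$. The rational row $\vec c_j$ is orthogonal to a nonzero $\vec w\in\Z^d$. Put $M=\max(m,|\vec w|)$.

  For $0\leq s\leq1$, let $C_s$ be the matrix $C$ with its $i$-th row replaced by
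  \[
    (1-s)\vec a_i+s\vec c_i.
  \]
  Each entry of $C_s$ lies between the corresponding entries of $A$ and $C$, so $C_s\in\cB$. The $j$-th row of $C_s$ is always $\vec c_j$, so $\phi_{C_s}(M)=0$ for every $s$.

  The matrix $C_0$ has $\vec a_i$ as a row. Hence $\phi_{C_0}(n)=0$ for all $n\geq N$, and $F_{N,M}(C_0)=0$. On the other hand, $C_1=C$, and $F_{N,M}(C_1)>1$ by \eqref{eq:large}. By the intermediate value theorem, $F_{N,M}(C_s)=1$ for some $s$. Take $A'=C_s$.
\end{proof}

\section{Proof of Theorems \ref{t:spectrum} and \ref{t:rate}}\label{sec:proofs}

\paragraph{Iterating Lemma \ref{l:main} to prove Theorem \ref{t:rate}.}

Choose a box $\cB_1$ in the given open set, a rational matrix $A_1\in\cB_1$, and $N_1\in\N$ with $\phi_{A_1}(N_1)=0$.

Suppose that we have a box $\cB_k$, a matrix $A_k\in\cB_k$ and an integer $N_k$ with $\phi_{A_k}(N_k)=0$. Lemma \ref{l:main} gives $A_{k+1}\in\cB_k$ and $N_{k+1}>N_k$ such that
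\[
  \phi_{A_{k+1}}(N_{k+1})=0
  \qquad\text{ and }\qquad
  F_{N_k,N_{k+1}}(A_{k+1})=1.
\]
Take a box $\cB_{k+1}$ around $A_{k+1}$ so small that its closure in $\R^{d\times d}$ lies in $\cB_k$ and
\begin{equation}\label{eq:block}
  \big|F_{N_k,N_{k+1}}(X)-1\big|<1/k
  \qquad\text{ for all }X\in\cB_{k+1}.
\end{equation}
This completes the inductive step.

The closures of the boxes are nested nonempty compact sets, so they have a common point $A$. It belongs to every $\cB_k$, and in particular to the given open set. The segments $[N_k,N_{k+1}]$ cover $[N_1,+\infty)$, so \eqref{eq:block} gives
\[
  \limsup_{n\to\infty}\frac{\phi_A(n)}{f(n)}=
  \limsup_{k\to\infty}F_{N_k,N_{k+1}}(A)=1.
\]
This proves Theorem \ref{t:rate}. \qed

\paragraph{Choosing $f$ to prove Theorem \ref{t:spectrum}.}

Let $A\in\Gl(d,\R)$ and $\La=A\Z^d$. Take $c\geq1$ such that $c^{-1}|\vec z|\leq|A\vec z|\leq c|\vec z|$ for all $\vec z\in\R^d$. Then
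\[
  \phi_A\big(\lfloor ct\rfloor\big)\leq\psi_\La(t)\leq\phi_A\big(\lfloor t/c\rfloor\big)
  \qquad\text{ for all real }t\geq c,
\]
and consequently
\begin{equation}\label{eq:exponent}
  \bar\omega(\La)=\sup\Big\{ \gamma\in\R \,\Big|\, \limsup_{n\to\infty}\big(n^\gamma\phi_A(n)\big)<+\infty \Big\}.
\end{equation}

Given $\delta\in[0,+\infty]$, let $A$ be a matrix provided by Theorem \ref{t:rate} for
\[
  f(n)=
  \begin{cases}
    1/\log(n+1) & \text{if }\delta=0, \\
    n^{-\delta} & \text{if }0<\delta<+\infty, \\
    e^{-n}      & \text{if }\delta=+\infty.
  \end{cases}
\]
In each case $n^\gamma f(n)$ tends to $0$ for $\gamma<\delta$ and to $+\infty$ for $\gamma>\delta$. We have $\phi_A(n)<2f(n)$ for all large $n$, and $\phi_A(n)>f(n)/2$ for infinitely many $n$. Hence \eqref{eq:exponent} gives $\bar\omega(A\Z^d)=\delta$. This proves Theorem \ref{t:spectrum}. \qed

\begin{remark*}
  For each $\delta$, the lattices obtained in this way are dense in the space of lattices. They have no nonzero points on the coordinate hyperplanes, even for $\delta=+\infty$, because $\phi_A(n)>0$ for infinitely many $n$.

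  The proof is short because an upper bound for $\bar\omega$ requires a lower bound for $\phi_A(n)$ only along a sequence of values of $n$, however sparse, and each such value involves only finitely many lattice points. The regular exponent requires a lower bound for all large $n$. Our argument therefore does not recover Moshchevitin's theorem on $\omega(\La)$, of which \cite{german_spectrum} also contains a proof.
\end{remark*}

\end{document}
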